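\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{titlesec}
\titlelabel{\thetitle.\quad}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\centerline{\Large\bf Stability and instability of rational soliton solutions}
\vskip 0.35cm
\centerline{\Large\bf for derivative nonlinear Schr\"odinger equations}
\vskip 0.7cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We study the nonlinear stability of algebraically decaying solitons of the Kaup--Newell, Chen--Lee--Liu and Gerdjikov--Ivanov equations on a modulationally stable plane wave. Binary Darboux transformations at points of the continuous spectrum, or at its edges, generate families of such solitons of arbitrary order. We prove that a small finite-energy perturbation of any of them stays close to an exact multi-soliton, uniformly in time. Nevertheless, the known rational one-soliton and two-soliton solutions are orbitally unstable. Among the solitons created by a single transformation, the rational travelling waves are the only unstable ones.
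\end{abstract}

\noindent{\bf MSC class}: 35C08, 35Q55, 35B35, 37K35

\section{Introduction}

Derivative nonlinear Schr\"odinger (DNLS) equations are integrable relatives of the cubic Schr\"odinger equation in which the nonlinearity carries a derivative. The standard ones are the Kaup--Newell (KN) \cite{KN}, Chen--Lee--Liu (CLL) and Gerdjikov--Ivanov (GI) equations,
\begin{gather}
im_t-m_{xx}-i\left(|m|^2m\right)_x=0,\label{KN}\\
im_t-m_{xx}-i|m|^2m_x=0,\qquad im_t-m_{xx}+im^2\overline m_x-\tfrac12|m|^4m=0.\nonumber
\end{gather}
The gauge transformation $m\mapsto me^{i\gamma\theta/2}$, with $\theta_x=|m|^2$, takes KN to CLL for $\gamma=1$ and to GI for $\gamma=2$ \cite{Kundu}. We work with \eqref{KN} and return to the other two equations at the end.

After scaling, the plane waves whose long-wave perturbations have two distinct real speeds are
\[
P=e^{i(kx+\omega t)},\qquad \omega=k^2+k,\qquad k=\tfrac12(z^2-1),\qquad z>0 .
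\]
Put $X_\sigma=x+(z^2+1-\sigma z)t$ for $\sigma=\pm1$. Albares \cite{A}, following \cite{AEL}, obtains on this background two rational travelling waves $R_\sigma$ and a rational two-soliton $R_2$, with densities
\begin{align}
|R_\sigma|^2&=1+\frac{4z(z-\sigma)}{1+z^2(z-\sigma)^2X_\sigma^2}\qquad(z\ne\sigma),\label{one}\\
|R_2|^2&=1+4\,\partial_x\arg\left[(z^2-1)X_1X_{-1}-1-2i\left(x+(z^2+2)t\right)\right]\qquad(z\ne1).\label{two}
\end{align}
These are formulas (13) and (14) of \cite{A} with $j_0=1$ and $z_0=z$. Rational solutions of higher order are also available from Darboux transformations \cite{XHW,GLL}. The question addressed here is whether such solutions survive perturbation.

On the zero background, exponentially decaying solitons are orbitally stable \cite{CO}. The algebraic soliton was treated up to scaling in \cite{KW}, and its orbital stability was proved recently by Shen, Wu and Yang \cite{SWY}. On a nonzero background there is a local Cauchy theory \cite{MT,Phan}, but we know of no nonlinear stability or instability theorem for algebraic DNLS solitons. For related equations, Pelinovsky and Grimshaw \cite{PG} showed that a perturbation moves the eigenvalue of the algebraic mKdV soliton off the spectral edge; see also \cite{Hir} on W-shaped Hirota waves.

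We prove two results, stated in Section 3. Theorem \ref{T1} gives uniform-in-time stability for algebraic multi-solitons with any number of spectral parameters and any multiplicities, on every plane wave $P$. Theorem \ref{T2} shows that \eqref{one} and \eqref{two} are orbitally \emph{unstable}, in contrast with the zero background, and that all other fundamental algebraic solitons are stable.

The scheme of removing solitons, evolving the remainder and restoring them is taken from \cite{MP,YFL,SWY}, and compactness of the restoring step is also used in \cite{SWY}. There the eigenvalue to be removed is found through the mass, which is not defined for our perturbations. We find it by a zero count for a dissipative boundary problem, in the spirit of Pontryagin's theorem on eigenvalues of non-positive type.

\section{Lax pair and binary Darboux transformations}

All functions below are smooth. A \emph{solution} is a function satisfying \eqref{KN} on $\R\times[0,T_*)$ that is bounded, with its first two $x$-derivatives, on compact time intervals. Equation \eqref{KN} is the compatibility condition, for $q=m$, of $\psi_x=U\psi$ and $\psi_t=V\psi$, where
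\[
U=i\mu^2\sigma_3+i\mu Q,\qquad V=(2\mu^2+|q|^2)U+\mu\sigma_3Q_x,\qquad
Q=\begin{pmatrix}0&q\\-\overline q&0\end{pmatrix},
\]
and $\sigma_3=\operatorname{diag}(1,-1)$. Write $\mu=\xi+i\eta$ with $\xi\neq0$. The spatial equation gives
\[
\left(|\psi_2|^2-|\psi_1|^2\right)_x=4\eta W,\qquad W=\xi|\psi|^2+\re\left(q\overline\psi_1\psi_2\right).
\]
A \emph{datum} for $q$ is a triple $(\mu,\psi,F)$, with $F$ real and $(\psi,F)\neq0$, such that
\begin{equation}
\psi_x=U\psi,\qquad F_x=W,\qquad |\psi_2|^2-|\psi_1|^2=4\eta F.\label{datum}
\end{equation}
It is determined by its value at one point. It is \emph{trivial} if $\psi=0$, in which case $F$ is a nonzero constant. The transform of $q$ is
\begin{equation}
\tilde q=a^2q-2ab,\qquad a=\frac{\overline\tau}{\tau},\qquad b=-\frac{4i\xi\psi_1\overline\psi_2}{\tau},\qquad \tau=4\xi F-i|\psi|^2 .\label{DT}
\end{equation}
For $\eta\ne0$ this is the classical two-fold Darboux transformation \cite{XHW,PSS}. For $\eta=0$ it is the analogue of double commutation \cite{GT}.

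The function $\tau$ never vanishes. Moreover $|a|=1$, $|b|\le2|\xi|$, $a=-1$ at the zeros of $F$, and
\begin{equation}
|a-1|+|b|\le \frac{1+|\xi|}{2|\xi|}\,\frac{|\psi|^2}{|F|}.\label{small}
\end{equation}
A trivial datum leaves $q$ unchanged. The rescaling $(\psi,F)\mapsto(C\psi,|C|^2F)$ has no effect, and a constant phase of $q$ can be absorbed in $\psi$.

From \eqref{datum} we get $\tau_x=4\xi(\mu|\psi_1|^2+\overline\mu|\psi_2|^2+q\overline\psi_1\psi_2)$, and then
\begin{equation}
|\tilde q|^2-|q|^2=4(\arg\tau)_x=2i\,\frac{a_x}{a},\qquad b_x=i|\mu|^2(q-\tilde q).\label{ab}
\end{equation}
Equivalently, $D_x=\tilde UD-DU$ for all values $\lambda$ of the spectral parameter, where
\[
D(\lambda)=\begin{pmatrix}a\lambda^2-|\mu|^2&b\lambda\\ \overline b\lambda&\overline a\lambda^2-|\mu|^2\end{pmatrix},\qquad
\det D=(\lambda^2-\mu^2)(\lambda^2-\overline\mu^2).
\]
For a nontrivial datum, the kernel of $D(\mu)$ is spanned by $\psi$. We need five further properties.

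\medskip\noindent{\bf (P1) Limits.} Let $q_n\to q$ in $H^1_{\rm loc}$ and $\mu_n\to\mu$, and normalize data for $q_n$ by $|\psi_n(0)|^2+|F_n(0)|=1$. By continuous dependence in \eqref{datum}, a subsequence converges locally in $C^1$ to a datum for $q$, possibly trivial, and $\tilde q_n\to\tilde q$ in $H^1_{\rm loc}$. Conversely, a nontrivial datum with real $\mu$ is a limit of data with parameters $\mu+i\eta$: keep $\psi_1(0)$ and $F(0)$, and adjust $|\psi_2(0)|$.

\medskip\noindent{\bf (P2) Time evolution.} Let $m$ be a solution, and extend a datum for $m(0)$ by $\psi_t=V\psi$. For $\eta\neq0$, the Darboux theorem \cite{XHW,PSS} states that $\tilde m$ solves \eqref{KN} and that $D_t=\tilde VD-DV$. Since $V(\mu)^*\sigma_3=-\sigma_3V(\overline\mu)$,
\begin{equation}
F_t=-\frac1{4\eta}\psi^*\sigma_3\left(V(\mu)-V(\overline\mu)\right)\psi\ \longrightarrow\ -\frac i2\psi^*\sigma_3(\partial_\mu V)\psi\qquad(\eta\to0).\label{Ft}
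\end{equation}
The theorem therefore extends to real $\mu$ by approximation. By \eqref{ab}, $\tilde m$ is again a solution in our sense. By the equation for $D_t$, $a_t$ is bounded on compact time intervals.

\medskip\noindent{\bf (P3) Inversion.} Substitution shows that
\[
\left(\overline\mu,\ \hat\psi,\ \hat F\right),\qquad \hat\psi=(\psi_1/\tau,\ \psi_2/\overline\tau),\qquad \hat F=-F/|\tau|^2,
\]
is a datum for $\tilde q$, with $\hat\tau=-1/\tau$. It has $(\overline a,-b)$ in place of $(a,b)$, so it returns $q$. If $\mu$ and $C\ne0$ are real, the datum $(\mu,\hat\psi,\hat F+C)$ gives instead the transform of $q$ by $(\mu,\psi,F-1/(16\mu^2C))$. This follows from $\tau(\hat\tau+4\mu C)=4\mu C\tau-1$.

\medskip\noindent{\bf (P4) Permutability.} Two successive nontrivial transformations with real parameters, $\mu_1^2\neq\mu_2^2$, and vectors $\psi^{(1)},\psi^{(2)}$ can be performed in the opposite order. That is, $D_2D_1=D_1'D_2'$, where the new vectors are $D_1(\mu_2)^{-1}\psi^{(2)}$ and $D_2'(\mu_1)\psi^{(1)}$.

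Indeed, for non-real parameters both products have the same kernels at the eight simple zeros of their determinant. Their quotient is entire, bounded, and equal to the identity at $\lambda=0$. Now pass to real parameters by (P1). The limits of the primed data are nontrivial because $D_2D_1$ has rank one at $\mu_1$ and $\mu_2$, and comparing kernels identifies their vectors.

\medskip\noindent{\bf (P5) Transport.} Let $\mu,\lambda$ be real with $\lambda^2\ne\mu^2$, and let $(\lambda,\chi,G)$ be a second datum for $q$. Then
\begin{equation}
\Big(\lambda,\ D\chi,\ G\det D-\tfrac i2(D\chi)^*\sigma_3(\partial_\lambda D)\chi\Big),\qquad D=D(\lambda),\label{transport}
\end{equation}
is a datum for $\tilde q$. This is the limit of the non-real case, by $D(\lambda)^*\sigma_3=\sigma_3\operatorname{adj}D(\overline\lambda)$.

\section{Rational soliton solutions}

For the seed $P$, the substitution $\psi=e^{i(kx+\omega t)\sigma_3/2}\varphi$ gives
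\[
\varphi_x=iM\varphi,\qquad\varphi_t=c\,\varphi_x,\qquad
M=\begin{pmatrix}p&\mu\\-\mu&-p\end{pmatrix},\qquad p=\mu^2-\frac k2,\qquad c=2\mu^2+k+1 .
\]
The eigenvalues of $M$ are $\pm\beta$, where
\[
\beta^2=p^2-\mu^2=(\mu^2-\nu_1^2)(\mu^2-\nu_{-1}^2),\qquad\nu_\sigma=\tfrac12(z-\sigma).
\]
We use parameters in the set
\[
\Sigma=\{\mu\in\R:\ p^2\ge\mu^2,\ \ \mu p(2p-1)>0\}.
\]
Since $p(2p-1)\ne0$ when $p^2\ge\mu^2>0$, the second condition only selects one of $\pm\mu$. The set $\Sigma$ has no isolated points. It contains each nonzero \emph{edge} $\nu_\sigma$, where $p=-\sigma\mu$ and $x+ct=X_\sigma$. For $\mu\in\Sigma$ the eigenvectors $e_\pm=(\mu,\pm\beta-p)$ satisfy
\begin{equation}
W(e_\pm)=\mu(p\mp\beta)(2p-1)>0.\label{We}
\end{equation}

Call a datum with $\mu\in\Sigma$ \emph{creating} if $\psi$ is square integrable near neither end of the line. For a list $\bmu=(\mu_1,\dots,\mu_N)$ in $\Sigma$, repetitions allowed, let $\cR(\bmu)$ be the set of functions of $x$ obtained from $e^{i\vartheta}e^{ikx}$, $\vartheta\in\R$, by $N$ successive creating transformations with these parameters. We call $\bmu$ their \emph{type}. The order of the list is irrelevant by (P4), because $D(\lambda)$ and its inverse are bounded in $x$ when $\det D(\lambda)\neq0$.

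The \emph{orbit} of a global solution $R$ is the set of all functions $e^{i\vartheta}R(\cdot+x_0,t_0)$. Let us describe the orbits for $N=1$. Here $\varphi$ depends only on $X=x+ct$, and \eqref{Ft} gives
\[
F_t-cF_x=2\mu\,\varphi^*\sigma_3M\varphi=:\Gamma,
\]
which is constant.

If $\mu$ is not an edge, then $\varphi=\alpha_+e^{i\beta X}e_++\alpha_-e^{-i\beta X}e_-$. The constraint $|\varphi_1|=|\varphi_2|$ reads $|\alpha_+|^2(p-\beta)=|\alpha_-|^2(p+\beta)$, and $\Gamma=8\mu\beta^2(p-\beta)|\alpha_+|^2\ne0$. Translations in $x$ change $\arg(\alpha_+/\alpha_-)$ arbitrarily, and translations at fixed $X$ add any constant to $F$. Hence $\cR(\mu)$ is a single orbit, that of an \emph{algebraic breather}.

If $\mu=\nu_\sigma$, we may rescale so that $\varphi_2=\sigma\overline\varphi_1$. With $Y=2\nu_\sigma X_\sigma$, there are two cases up to rescaling and translation:
\begin{align}
\varphi&=(1,\sigma),&\tfrac12\tau&=zY-i,\label{R}\\
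\varphi&=(Y+i\sigma,\ \sigma Y-i),&\tfrac12\tau&=\tfrac z3Y^3+(z-2\sigma)Y-16\sigma\nu_\sigma^3t-i(Y^2+1).\label{S}
\end{align}
By \eqref{ab}, case \eqref{R}, where $F=zX_\sigma$, gives the travelling wave $R_\sigma$ of \eqref{one}. Case \eqref{S} gives a second-order rational solution $S_\sigma$. Thus $\cR(\nu_\sigma)$ consists of exactly two orbits.

The solution $R_2\in\cR(\nu_1,\nu_{-1})$ is obtained from $R_\sigma$ by transporting, through \eqref{transport}, the datum with $\lambda=\nu_{-\sigma}$, $\varphi=(1,-\sigma)$ and $G=zX_{-\sigma}$. The second step has
\[
\tau=2z^3\left[2\nu_{-\sigma}X_{-\sigma}-i\,\frac{Y-iz}{zY-i}\right],
\]
and the product of the two functions $\tau$ is $4z^4$ times the bracket in \eqref{two}.

Perturbations of a plane wave may change its phase by large amounts over large distances. We therefore use a version of the energy metric of Koch and Liao \cite{KL}:
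\[
d(q,u)^2=\int_\R d_y(q,u)^2\,dy,\qquad d_y(q,u)=\min_\vartheta\|q-e^{i\vartheta}u\|_{H^1(y-1,y+1)} .
\]
It satisfies $d(q,u)\le\sqrt2\,\|q-u\|_{H^1(\R)}$. A global solution $R$ is \emph{orbitally stable} if for each $\varepsilon>0$ there is $\delta>0$ such that every solution with $d(m(0),R(0))<\delta$ stays within distance $\varepsilon$ of the orbit of $R$.

\begin{theorem}\label{T1}
Let $z>0$, $\mu_1,\dots,\mu_N\in\Sigma$, $R\in\cR(\mu_1,\dots,\mu_N)$ and $\varepsilon>0$. There is $\delta>0$ with the following property. If $m$ is a solution and $d(m(0),R)<\delta$, then for every $t\in[0,T_*)$ there are $\mu_j'\in\Sigma$ and $R'\in\cR(\mu_1',\dots,\mu_N')$ such that
\[
d(m(t),R')<\varepsilon,\qquad |\mu_j'-\mu_j|<\varepsilon .
\]
If the $\mu_j$ are pairwise distinct, one can take $\mu_j'=\mu_j$.
\end{theorem}

\begin{theorem}\label{T2}
Let $z>0$.
\begin{enumerate}
\item[(i)] Every algebraic breather is orbitally stable, and so is $S_\sigma$ for $z\ne\sigma$.
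\item[(ii)] For $z\neq\sigma$, the distance from $S_\sigma(t)$ to the orbit of $R_\sigma$ tends to zero as $t\to\pm\infty$, and $R_\sigma$ is orbitally unstable.
\item[(iii)] For $z\ne1$, the two-soliton $R_2$ is orbitally unstable.
\end{enumerate}
\end{theorem}

\section{Estimates near the plane wave}

For $I\subset\R$ put
\[
E_I(q)=\int_I\left((|q|-1)^2+|q_x-ikq|^2\right)dx,\qquad E=E_\R .
\]
By the Poincar\'e inequality, $d_y(q,P)^2$ is comparable to $E_{(y-1,y+1)}(q)$. If $E_I(q)$ is small on an interval of fixed length, then $q$ is uniformly close there to some $e^{i\vartheta}P$.

The weight $W$ need not be positive pointwise, but it is positive on average.

\begin{lemma}\label{L1}
Fix $\mu_0\in\Sigma$. There are $c_*,\ell>0$ and, for each $\Lambda\ge\ell$, a number $\kappa(\Lambda)>0$ as follows. If $I$ is an interval with $\Lambda\le|I|\le2\Lambda$, $E_I(q)<\kappa(\Lambda)$ and $|\mu-\mu_0|<\kappa(\Lambda)$, then every solution of $\psi_x=U\psi$ satisfies
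\[
\int_IW\,dx\ge c_*|I|\sup_I|\psi|^2 .
\]
\end{lemma}

\begin{proof}
Take first $q=P$, $\mu=\mu_0$ and $I$ centred at $0$. Away from the edges,
\[
\int_IW=|I|\sum_\pm|\alpha_\pm|^2W(e_\pm)+O(|\alpha_+\alpha_-|).
\]
At an edge $M$ is nilpotent and $\varphi=(\alpha_0+\alpha_1x)e_++\alpha_1f$, where $iMf=e_+$. Then
\[
\int_IW=W(e_+)\left(|\alpha_0|^2|I|+\tfrac1{12}|\alpha_1|^2|I|^3\right)+O\left(|\alpha_0\alpha_1||I|+|\alpha_1|^2|I|\right).
\]
In both cases \eqref{We} gives the inequality for all sufficiently long $I$. On intervals of length at most $2\Lambda$ it persists, with half the constant, under small changes of $q$ and $\mu$.
\end{proof}

Put $\kappa_0=\kappa(\ell)$. If $|\mu-\mu_0|<\kappa_0$ and $E_I(q)<\kappa_0$ on an interval $I$ of any length, subdivision gives
\begin{equation}
F(x_2)-F(x_1)\ge c_*\int_{x_1}^{x_2}|\psi|^2\,dx\qquad(x_1,x_2\in I,\ \ x_2-x_1\ge\ell).\label{mono}
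\end{equation}
In particular, any two zeros of $F$ in $I$ are less than $\ell$ apart.

Where $q\ne0$, write $r=|q|$, $\rho=r^2$ and $v=(\arg q)_x$. Define
\[
h=\rho v^2+\tfrac32\rho^2v+\tfrac12\rho^3,\qquad H=h-c_0\left(\rho v+\tfrac12\rho^2\right),\qquad c_0=2k+2 .
\]
Let $\mathcal E(q)$ be $r_x^2+H$ minus the affine Taylor polynomial of $H$ at $(\rho,v)=(1,k)$. With $\rho_1=\rho-1$ and $v_1=v-k$,
\[
\mathcal E=r_x^2+\left(v_1+\tfrac12\rho_1\right)^2+\tfrac14z^2\rho_1^2+\rho_1\left(v_1^2+\tfrac32\rho_1v_1+\tfrac12\rho_1^2\right).
\]
Since $z>0$, $\mathcal E$ is comparable to the integrand of $E$ wherever $|\rho_1|$ is small.

\begin{lemma}\label{L2}
There is $C=C(z)$ such that every solution with $E(m(0))$ sufficiently small satisfies $E(m(t))\le CE(m(0))$ for all $t\in[0,T_*)$.
\end{lemma}

\begin{proof}
Consider a compact time interval on which $\sup_x|\rho_1|$ stays small. Put $A=H_v-H_v(1,k)$ and $B=H_\rho-H_\rho(1,k)-r_{xx}/r$. Equation \eqref{KN} becomes
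\[
\rho_t=(A+c_0\rho)_x,\qquad v_t=(B-A+c_0v)_x,
\]
and therefore
\[
\mathcal E_t=\left[AB-\tfrac12A^2+c_0(\mathcal E-2r_x^2)+2r_xr_t\right]_x .
\]
The bracket is at most $C'\mathcal E^{1/2}$ in modulus, where $C'$ depends on the bounds for $m$. Hence $\mathcal E_L=\int e^{-|x|/L}\mathcal E\,dx$ satisfies $\partial_t\mathcal E_L\le C''L^{-1/2}\mathcal E_L^{1/2}$. Integrating and letting $L\to\infty$ gives $\int\mathcal E(t)\le\int\mathcal E(0)$. Since $\sup_x|r-1|^2\le E$ and $r_t$ is bounded, a continuity argument shows that $\rho_1$ stays small for all $t$.
\end{proof}

The next lemma says that, near the plane wave, a transformation can only act strongly near the zeros of $F$.

\begin{lemma}\label{L3}
Given $\mu_0\in\Sigma$ and $\varepsilon>0$, there are $\kappa,\Lambda>0$ as follows. Let $I$ be an interval, possibly unbounded, with $E_I(q)<\kappa$. Consider a datum with $|\mu-\mu_0|<\kappa$ whose function $F$ has no zero in $I$. Let $I'$ consist of the points of $I$ at distance more than $\Lambda+1$ from its ends. Then $|a-1|+|b|<\varepsilon$ on $I'$, and $E_{I'}(\tilde q)<\varepsilon$.
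\end{lemma}

\begin{proof}
Take $\Lambda\geq\ell$ and $\kappa\le\kappa(\Lambda)$, and let $x\in I$ be at distance more than $\Lambda$ from the ends. Apply Lemma \ref{L1} on $[x-\Lambda,x]$ if $F>0$, and on $[x,x+\Lambda]$ if $F<0$. This gives $|F(x)|\ge c_*\Lambda|\psi(x)|^2$. By \eqref{small}, $|a-1|+|b|\le C/\Lambda$ at all such points.

To compare energies, let $\chi$ solve the spatial problem at $\lambda$, and put $\zeta=\lambda^2$ and $g=\chi_1/(\lambda\chi_2)$. Then
\[
g_x=2i\zeta g+iq+i\zeta\overline qg^2,\qquad(\log\chi_2)_x=-i\zeta(1+\overline qg).
\]
The Riccati equation has a unique formal solution $g=\sum_{j\ge1}g_j\zeta^{-j}$, with
\[
g_1=-\tfrac12q,\qquad g_2=\tfrac i4q_x-\tfrac18\rho q,\qquad g_3=-\tfrac i2\partial_xg_2+\tfrac12\rho g_2 .
\]
The real parts of $\overline qg_1$, $\overline qg_2$ and $\overline qg_3$ are
\[
-\tfrac12\rho,\qquad-\tfrac14\left(\rho v+\tfrac12\rho^2\right),\qquad\tfrac1{16}\rho_{xx}-\tfrac18(r_x^2+h).
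\]
The matrix $D$ maps this series to the corresponding series $\tilde g$ for $\tilde q$, so
\[
\zeta\left(\overline{\tilde q}\,\tilde g-\overline qg\right)=i\,\partial_x\log\left(\overline a+\overline bg-|\mu|^2\zeta^{-1}\right).
\]
The coefficients of $\zeta^0,\zeta^{-1},\zeta^{-2}$ in the logarithm are affine in $q_x$, and they are real when $(a,b)=(1,0)$. Also $\tilde v-v=\partial_x\arg(\tilde q/q)$, and $\tilde\rho-\rho=4|b|^2-4\re(aq\overline b)$ can be differentiated using \eqref{ab}. Combining these identities,
\[
\mathcal E(\tilde q)-\mathcal E(q)=\partial_x\mathcal G,\qquad|\mathcal G|\le C(|a-1|+|b|)(1+|q_x|).
\]
Every unit subinterval of $I$ contains a point with $|q_x|\le C$. Integrating between such points gives $E_{I'}(\tilde q)\le C(\kappa+1/\Lambda)$. It remains to take $\Lambda$ large and then $\kappa$ small.
\end{proof}

Suppose that $E(q)<\infty$ and $|\mu-\mu_0|$ is small. By \eqref{mono}, $F$ has constant signs $s_\pm$ near $\pm\infty$, and Lemma \ref{L3} gives $E(\tilde q)<\infty$. Hence all members of $\cR(\bmu)$ have finite energy. Also by \eqref{mono}, either $\psi$ is square integrable near $\pm\infty$ and $F$ has a finite limit there, or $F\to\pm\infty$.

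\begin{lemma}\label{L4}
Let $R\in\cR(\bmu)$.
\begin{enumerate}
\item[(a)] If $\mu^2\ne\mu_j^2$ for all $j$, the spatial problem for $R$ has no nonzero solution in $L^2(\R)$. If in addition $\mu\in\Sigma$, every nontrivial datum with parameter $\mu$ is creating.
\item[(b)] Let the last step in the construction of $R$ have parameter $\mu_0$. Up to rescaling, its inverse datum is the only datum with parameter $\mu_0$ such that $0\neq\psi\in L^2(\R)$, $F\ge0$ near $-\infty$ and $F\le0$ near $+\infty$.
\item[(c)] Any datum with parameter $\mu_0\in\Sigma$ transforms $R$ into a member of $\cR(\bmu')$, where $\bmu'$ is obtained by changing the multiplicity of $\mu_0$ in $\bmu$ by $\frac12(s_+-s_-)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the product of the Darboux matrices is bounded with bounded inverse. It reduces both statements to the plane wave, where they are clear from the explicit solutions.

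In (b), let $R^-$ be the function before the last step. That step has $F\to\pm\infty$. Its inverse datum therefore has $\hat F\to0$, with $\hat F>0$ near $-\infty$ and $\hat F<0$ near $+\infty$. Thus $\hat\psi\in L^2(\R)$. The Wronskian of two solutions is constant, so any solution that is square integrable near one end is a multiple of $\hat\psi$. Hence every nontrivial datum that is not creating equals $(\mu_0,\hat\psi,\hat F+C)$ after rescaling. The sign conditions in (b) force $C=0$.

Statement (c) is immediate for trivial and creating data. Otherwise $\mu_0$ occurs in $\bmu$ by (a), and by (P4) we may put it last. If $C=0$, the result is $R^-$ and $s_+-s_-=-2$. If $C\ne0$, the result is a creating transform of $R^-$ by (P3), and $s_+=s_-=\operatorname{sign}C$.
\end{proof}

\section{Stability}

We say that a sequence $q_n$ \emph{splits}, with centres $y_n^1<\dots<y_n^J$ and profiles $R^j\in\cR(\bmu^j)$, if the following conditions hold:
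\begin{itemize}
\item the distances between the centres tend to infinity;
\item $q_n(\cdot+y_n^j)\to R^j$ in $H^1_{\rm loc}$, up to constant phases;
\item $\lim_{K\to\infty}\limsup_nE_{\Omega_{n,K}}(q_n)=0$, where $\Omega_{n,K}=\{x:\ \min_j|x-y_n^j|>K\}$.
\end{itemize}
Plane-wave profiles, of empty type, are allowed. The \emph{total type} is the concatenation of the lists $\bmu^j$.

If $q_n$ and $u_n$ split with the same centres and with profiles $R^j$ and $R'^j$, then
\begin{equation}
\limsup_n d(q_n,u_n)^2\le\sum_jd(R^j,R'^j)^2.\label{compare}
\end{equation}
To see this, use local convergence near the centres and $d_y(q,u)\le d_y(q,P)+d_y(u,P)$ elsewhere.

Moreover, $d(q_n,R)\to0$ holds exactly when $q_n$ splits with the single centre $0$ and profile $R$. One direction is \eqref{compare}. For the other, note that $R$ is real analytic and vanishes on no interval, so the minimizing phases on overlapping windows agree asymptotically.

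\begin{lemma}[adding a soliton]\label{L5}
Let $q_n$ split with total type $\bmu$. Take data for $q_n$ with $\mu_n\to\mu_0\in\Sigma$, such that $F_n<0$ near $-\infty$ and $F_n>0$ near $+\infty$. Then a subsequence of $\tilde q_n$ splits with total type $(\bmu,\mu_0)$.

Suppose also that at one centre the data converge to a creating datum, and that $\mu_0$ does not occur in the types of the other profiles. Then no new centre is needed and the other profiles are unchanged.
\end{lemma}

\begin{proof}
Choose $K_0$ with $E_{\Omega_{n,K_0}}(q_n)<\kappa_0$ for large $n$. By \eqref{mono}, the zeros of $F_n$ in each component of $\Omega_{n,K_0}$ lie within $\ell$ of one another. Select one zero in each component that has any, and pass to a subsequence. Add as new centres, with plane-wave profiles, the selected zeros whose distance from the old centres diverges. Now $F_n$ has no zero in $\Omega_{n,K}$ for large $K$ and $n$.

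By (P1), at each centre the normalized data converge to a datum for $R^j$, with signs $s^j_\pm$, and $\tilde q_n$ converges locally to the transform of $R^j$. Lemma \ref{L3} gives the energy condition on $\Omega_{n,K}$. Hence $\tilde q_n$ splits.

Since $F_n$ has no zeros between the centres, $s_+^j=s_-^{j+1}$, $s_-^1=-1$ and $s_+^J=1$. Therefore
\[
\sum_j\tfrac12(s_+^j-s_-^j)=1,
\]
and Lemma \ref{L4}(c) gives the total type.

Under the additional hypothesis, the distinguished centre already contributes $1$. By Lemma \ref{L4}(a), each other limit is either trivial, contributing $0$, or creating, contributing $1$. So all the others are trivial. The limit at a new centre would have $F(0)=0$ and be nontrivial, so there is no new centre.
\end{proof}

The eigenvalue of a perturbed soliton may be complex, lie in the gap, or remain embedded. The next lemma treats these cases together.

\begin{lemma}[removing a soliton]\label{L6}
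Let $R\in\cR(\bmu)$ be obtained from $R^-$ by a last step with parameter $\mu_0$, and let $d(q_n,R)\to0$. Along a subsequence there are data for $q_n$ such that $\mu_n\to\mu_0$, $F_n>0$ near $-\infty$, $F_n<0$ near $+\infty$, and $d(\tilde q_n,R^-)\to0$.
\end{lemma}

\begin{proof}
Fix $0<r_0<\min(\kappa_0,|\mu_0|)$ so small that the disc $|\mu-\mu_0|\le r_0$ contains none of the points $\pm\mu_j$ except $\mu_0$.

\emph{Step 1: compactness.} Let $d(u_n,R)\to0$ and $L_n\to\infty$. Consider data for $u_n$ with
\[
|\mu_n-\mu_0|\le r_0,\qquad F_n(-L_n)\ge0\ge F_n(L_n).
\]
We claim that, along a subsequence, $\mu_n\to\mu_0$ and the normalized data converge to the inverse datum of Lemma \ref{L4}(b).

Choose $K_0$ with $E_{\{|x|>K_0\}}(u_n)<\kappa_0$ for large $n$. By \eqref{mono}, for $K_0\le x\le L_n-\ell$,
\begin{equation}
F_n(x)\le-c_*\int_x^{L_n}|\psi_n|^2,\qquad F_n(-x)\ge c_*\int_{-L_n}^{-x}|\psi_n|^2 .\label{tails}
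\end{equation}
A limit datum given by (P1) satisfies the same inequalities with $L_n=\infty$. Its function $F$ has a zero, so the datum is nontrivial, and $\psi\in L^2(\R)$. Parts (a) and (b) of Lemma \ref{L4} prove the claim.

\emph{Step 2: a boundary problem.} For a potential $q$, a length $L$ and complex numbers $|w_\pm|<1$, solve $\psi_x=U\psi$ with $\psi(-L)=(w_-,1)$. Put
\[
f(\mu)=\psi_2(L)-w_+\psi_1(L).
\]
This function is entire. It has no real zero, because $|\psi_2|^2-|\psi_1|^2$ is constant in $x$ for real $\mu$. A zero in the closure of the half-disc
\[
\Delta=\{|\mu-\mu_0|<r_0,\ \operatorname{Im}\mu>0\}
\]
therefore yields a datum with $F(-L)>0>F(L)$.

By Step 1 there are $\delta_0,L_0$ such that $f$ has no zero on $\partial\Delta$ whenever $d(q,R)<\delta_0$ and $L\ge L_0$, for any $w_\pm$. By the argument principle, the number $\mathcal N(q)$ of zeros in $\Delta$ is then independent of $L\ge L_0$ and of $w_\pm$. Taking $L=L_0$ and $w_\pm=0$, local convergence shows that $\mathcal N(q_n)=\mathcal N(R)$ for large $n$.

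We have $\mathcal N(R)\ge1$. Indeed, for a large $L\ge L_0$ the inverse datum satisfies $\hat F(-L)>0>\hat F(L)$. Approximate it, as in (P1), by a datum for $R$ with parameter $\mu_0+i\eta$, where $\eta>0$ is small. The two inequalities persist. By \eqref{datum}, the numbers $w_-=\psi_1(-L)/\psi_2(-L)$ and $w_+=\psi_2(L)/\psi_1(L)$ lie in the unit disc. For this choice $f(\mu_0+i\eta)=0$.

\emph{Step 3: the whole line.} Fix a large $n$. For every $L\ge L_0$, Step 2 provides a datum for $q_n$ with parameter in $\Delta$ and $F(-L)>0>F(L)$. Let $L\to\infty$ along a subsequence. As in Step 1, we obtain a nontrivial datum satisfying \eqref{tails} on the whole half-lines. In particular, $F_n>0$ for $x\le-K_0$ and $F_n<0$ for $x\ge K_0$.

Step 1, applied to these data, gives $\mu_n\to\mu_0$ and local convergence of $\tilde q_n$ to $R^-$, up to phases. Lemma \ref{L3} on the two outer half-lines shows that $\tilde q_n$ splits with the single profile $R^-$.
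\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $m_n$ be solutions with $d(m_n(0),R)\to0$, and let $t_n$ be arbitrary times in their intervals of existence. It suffices to show that $m_n(t_n)$ satisfies the conclusion along a subsequence.

\emph{Removal.} Apply Lemma \ref{L6} $N$ times at $t=0$, and extend the data in time by (P2). This gives solutions $m_n=m_n^N,m_n^{N-1},\dots,m_n^0$ on the same time interval, with $E(m_n^0(0))\to0$. By Lemma \ref{L2},
\[
\sup_tE(m_n^0(t))\to0 .
\]
By (P3), $m_n^j(t)$ is the transform of $m_n^{j-1}(t)$ by a datum whose parameter is independent of $t$ and tends to $\mu_j$. At $t=0$ this datum has $s_\pm=\pm1$.

\emph{Persistence of the signs.} Fix a large $n$. By induction on $j$, every $m_n^j(t)$ has finite energy. So at each time $t_0$ the signs $s_\pm$ are defined, and Lemma \ref{L3} gives $|a-1|<1$ for all large $|x|$. Since $a_t$ is bounded, $a\ne-1$ on the same half-lines for $t$ near $t_0$. Hence $F$ cannot vanish there. The signs are thus locally constant in $t$, and $s_\pm=\pm1$ for all $t$.

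\emph{Restoration.} The sequence $m_n^0(t_n)$ splits with a plane-wave profile. Applying Lemma \ref{L5} $N$ times, a subsequence of $m_n(t_n)$ splits with total type $\bmu$. Denote its centres by $y_n^j$ and its profiles by $R^j$.

\emph{Distinct parameters.} We construct $R_n'\in\cR(\bmu)$ with the same centres and profiles. Start from $P$, and run through the steps in the constructions of $R^1,\dots,R^J$. For a step belonging to $R^j$, use the datum whose value at $y_n^j$ is the value of that step's datum at $0$, adjusted for the constant phase. Its parameter has not been used before, so it is creating by Lemma \ref{L4}(a). By the second part of Lemma \ref{L5}, it changes only the $j$th profile, and in the prescribed way. Finally, \eqref{compare} gives $d(m_n(t_n),R_n')\to0$.

\emph{Repeated parameters.} In the construction of each $R^j$, move the parameters slightly within $\Sigma$ so that all $N$ of them become distinct, and keep the values of the data at $x=0$. Every step is creating by Lemma \ref{L4}(a). By the second part of Lemma \ref{L5}, the resulting profiles $R'^j$ converge to $R^j$ in the metric $d$ as the displacement tends to zero. Fix a displacement smaller than $\varepsilon$ for which $\sum_jd(R^j,R'^j)^2<\varepsilon^2$. The previous construction, applied to the profiles $R'^j$, and \eqref{compare} complete the proof.
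\end{proof}

\section{Instability}

\begin{proof}[Proof of Theorem \ref{T2}]
We first show that $S_\sigma$ approaches the orbit of $R_\sigma$. Let $x(t)$ be a real zero of $F=\re\tau/(4\nu_\sigma)$ in \eqref{S}, and let $Y(t)$ be the corresponding value of $Y$. As $t\to\pm\infty$, $|Y(t)|$ is comparable to $|t|^{1/3}$. Locally uniformly in $x$,
\[
\frac{\varphi(x+x(t),t)}{Y(t)}\to(1,\sigma),\qquad\frac{F(x+x(t),t)}{Y(t)^2}\to zx .
\]
The limit is the datum \eqref{R} at $t=0$. Lemma \ref{L5} gives
\begin{equation}
d\big(S_\sigma(\cdot+x(t),t),\,R_\sigma(0)\big)\to0\qquad(t\to\pm\infty).\label{homoclinic}
\end{equation}
So the orbit of $S_\sigma$ is dense in $\cR(\nu_\sigma)$. Away from the edges $\cR(\mu)$ is a single orbit. Part (i) now follows from Theorem \ref{T1} with $N=1$.

Next, for $t\ne0$ the cubic $\tau$ in \eqref{S} has no root in common with $\overline\tau$, since its real part does not vanish at $Y=\pm i$. Its discriminant is a nonzero polynomial in $t$. Hence we can fix $t_*>0$ such that
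\[
|S_\sigma(t_*)|^2=1+4\,\partial_x\arg\tau
\]
has six distinct complex poles. On the other hand, by \eqref{one} and \eqref{two}, every density in the orbits of $R_\sigma$ and $R_2$ is a quotient of polynomials of degree at most four. This property passes to locally uniform limits, as one sees by normalizing the coefficients. Also, $d(q_n,u_n)\to0$ implies $|q_n|-|u_n|\to0$ uniformly. We conclude:
\begin{quote}
$(*)$ If translates of $|q_n|$ converge locally uniformly to $|S_\sigma(t_*)|$, then the distance from $q_n$ to either orbit stays bounded away from zero for large $n$.
\end{quote}

For (ii), put $x_T=x(-T)$ and
\[
m_T(x,t)=e^{i\vartheta_T}S_\sigma(x+x_T,\,t-T),
\]
where the phase is chosen so that the seed is $P$. By \eqref{homoclinic}, $d(m_T(0),R_\sigma(0))\to0$ as $T\to\infty$. But $m_T(T+t_*)$ is a translate of $S_\sigma(t_*)$ up to a phase. By $(*)$, $R_\sigma$ is unstable.

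For (iii), transport to $m_T$, by \eqref{transport}, the same datum that defines $R_2$:
\[
\lambda=\nu_{-\sigma},\qquad\varphi=(1,-\sigma),\qquad G=zX_{-\sigma}.
\]
Let $\tilde m_T$ be the resulting global solution. At $t=0$ the Darboux matrices of $m_T$ converge locally to that of $R_\sigma$, so the transported data converge to the second datum of $R_2$. Lemmas \ref{L4}(a) and \ref{L5} give
\[
d(\tilde m_T(0),R_2(0))\to0 .
\]
Now $x_T=(z^2+1-\sigma z)T+O(T^{1/3})$. At time $T+t_*$ and for bounded $x+x_T$, we therefore have $X_{-\sigma}=2\sigma zT+O(T^{1/3})$. Since $\det D(\nu_{-\sigma})=z^2$, the last entry of \eqref{transport} diverges there, while the vector entry stays bounded. By \eqref{small}, the second transformation tends locally to the identity. Thus
\[
|\tilde m_T(\cdot-x_T,\,T+t_*)|\to|S_\sigma(t_*)|
\]
locally uniformly, and $(*)$ shows that $R_2$ is unstable.
\end{proof}

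The two theorems together describe the instability of \eqref{one}. An arbitrarily small perturbation can make the travelling wave undergo a deformation of fixed size, but the solution always stays close to the two-parameter family $\cR(\nu_\sigma)$. In the same way, perturbations of \eqref{two} stay close to $\cR(\nu_1,\nu_{-1})$.

Both theorems carry over to the CLL and GI equations. On a window of length two, the relative gauge factor of two functions $q,u$ differs from a constant by $O(\||q|^2-|u|^2\|_{L^2})$ in $H^1$. Hence the gauge transformation and its inverse are Lipschitz for $d$ on sets with uniformly bounded local $H^1$ norms. They also map orbits to orbits, so the statements hold for the gauge images of the solitons.

Theorem \ref{T1} is an a priori estimate on the interval of existence of the perturbed solution, and it gives no explicit dependence of $\delta$ on $\varepsilon$. For repeated parameters, we have not determined whether one can always take $\mu_j'=\mu_j$.

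\end{document}
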